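\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\mm}{\langle 3,3,3\rangle}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\col}{col}

\begin{document}

\title[The lower bound $22$ by hand]{The rank of $3\times 3$ matrix multiplication over $\F$\\ is at least $22$: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tomar proved by a very large computation that $3\times3$ matrix multiplication has rank $23$ over the field with two elements. We prove without a computer that the rank is at least $22$. This falls one short of his theorem: decompositions of length $22$ are not excluded here. The bound $22$ is due to Rudich and Rousseau, whose formal proof has about a million lines, and the earlier bounds $20$ and $21$ were also obtained by computer. Our proof reads the three lists of factors of a decomposition as three binary codes. A matrix of rank one with small support in one code forces a large subspace of another code to avoid that support. At length $21$ this shows that no matrix of rank one has weight $6$ or $8$. The parity of the weight is a linear form, and counting then leads to a contradiction. The proof is self-contained and uses only linear algebra.
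\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The rank $R_K(\mm)$ counts the multiplications in an optimal bilinear algorithm for the product of two $3\times 3$ matrices over a field $K$. Laderman \cite{Lad76} gave an algorithm with $23$ multiplications and integer coefficients, and Bl\"aser \cite{Bla03} showed that $19$ are needed over every field.

For $K=\F$ the gap was closed in 2026, in four computer-assisted steps. Wang \cite{Wan26a} reached $20$. The bound $21$ was proved by Wang \cite{Wan26b} and by Yang et al.\ \cite{Yan26}. Rudich and Rousseau \cite{RR26} reached $22$ with a Lean proof of about a million lines. Tomar \cite{Tom26}, building on their work, proved $R_{\F}(\mm)=23$. Each of his two formal verifications took about half a million vCPU-hours.

Our aim was a simple proof of Tomar's theorem, and we achieve it only in part. We replace the first three of these four steps by an argument that can be checked by hand.

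\begin{theorem}\label{thm:main}
$R_{\F}(\mm)\ge 22$.
\end{theorem}

Reducing coefficients modulo $2$ gives the consequence that motivated \cite{RR26}.

\begin{corollary}
Every bilinear algorithm with integer coefficients for $3\times 3$ matrices has at least $22$ multiplications. Since $\log_3 22>\log_2 7$, applying it recursively does not improve on Strassen's exponent.
\end{corollary}

We do not prove that $22$ multiplications are insufficient. For that step the only proof we know is the computation in \cite{Tom26}. Section~\ref{sec:remarks} shows where our argument stops and what it still gives at length $22$.

\subsection*{The method}
A decomposition $\tr(xyz)=\sum_t a_t(x)b_t(y)c_t(z)$ assigns to each of the matrices $x,y,z$ a support, the set of $t$ at which its linear form is nonzero. The size of the support is the weight. One inequality (Lemma~\ref{lem:key}) is used in two ways. If $x$ has rank one and small weight, it yields a large space of matrices $y$ or $z$ whose supports avoid that of $x$. It also shows that such a space has a large support, given lower bounds for a few small tensors (Section~\ref{sec:small}).

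At length $21$ the two supports do not fit side by side if $x$ has weight $6$ (Section~\ref{sec:weights}). The same holds for weight $8$ once a boundary case is removed (Section~\ref{sec:short}). But among three matrices $x$, $x'$ and $x+x'$ one has even weight, and for rank one this weight is now $4$ or at least $10$. This pushes all weights up. We exclude weight $7$ in Section~\ref{sec:parity} and the remaining weights up to $12$ in Section~\ref{sec:end}, whereas the average weight is at most $12$.

\subsection*{Relation to earlier work}
Lemma~\ref{lem:key} is a form of the substitution method \cite{Pan66,HK71,Bla03}. For a single matrix it is Sylvester's rank inequality, and it is close to the rules for tight and nearly tight restrictions of D'Ambrosio \cite{DAm26}, used also in \cite[\S4]{Wan26b} and \cite[\S7]{Tom26}. The nearest precedent for our use of it is \cite[Lemma~9.1]{Tom26}. There a small support in the first factor is turned into a restriction of the third, whose rank is then read from the table of \cite{RR26}. That argument contains the three-dimensional case of \eqref{eq:F}.

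The bounds of Section~\ref{sec:small} are not new. The values $11$ and $15$ are due to Hopcroft and Kerr \cite{HK71}, and all the tensors concerned occur in the tables of \cite{Wan26b,RR26}. We prove the bounds directly. Codes have long served in lower bounds over $\F$ \cite{BD78,Shp02}, and the averaging \eqref{eq:avg} is also used in \cite[\S3.2]{Yan26}. Lemma~\ref{lem:equal} is modelled on the Kneser theorem for codes of Mirandola and Z\'emor \cite{MZ15}. We have not found the gaps at weights $6$ and $8$, or the parity argument built on them, in earlier work.

\subsection*{Verification}
The proof of Theorem~\ref{thm:main} uses no computation and none of the cited results. It has not been checked in a proof assistant.

\section{Preliminaries}\label{sec:prelim}

\subsection{The tensor}
Let $X,Y,Z$ be three copies of $\F^{3\times3}$. A \emph{decomposition of length $r$} is an identity
\begin{equation}\label{eq:dec}
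\tr(xyz)=\sum_{t=1}^r a_t(x)\,b_t(y)\,c_t(z)\qquad(x\in X,\ y\in Y,\ z\in Z)
\end{equation}
with linear forms $a_t,b_t,c_t$. Zero forms are allowed, so for Theorem~\ref{thm:main} it is enough to exclude $r=21$. If \eqref{eq:dec} is required only for $z$ in a subspace $E\subseteq Z$, we speak of a \emph{decomposition of $E$} and write $R(E)$ for its least length. Subspaces of $X$ and $Y$ are treated alike. Thus our $R$ refers to a restriction, and not to a quotient as in \cite{Tom26}.

For fixed $z$ the bilinear form $\tr(xyz)$ has rank $3\rk z$, so $R(\langle z\rangle)=3\rk z$. If the trace pairing is used to read $a_t$ as a matrix, \eqref{eq:dec} becomes
\begin{equation}\label{eq:prod}
yz=\sum_t b_t(y)c_t(z)\,a_t .
\end{equation}

\subsection{Symmetries}
The form $\tr(xyz)$ is unchanged when $(x,y,z)$ is replaced by
\[
(AxB^{-1},ByC^{-1},CzA^{-1}),\qquad (y,z,x)\qquad\text{or}\qquad(x\T,z\T,y\T),
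\]
where $A,B,C$ are invertible. These substitutions act on the decompositions of each length, and the last two permute the roles of $X,Y,Z$ in all six ways. We state each result for one assignment of roles and use it for all six.

\subsection{Spaces of matrices}
A \emph{pencil} is a space of matrices of dimension $2$, and a \emph{net} is one of dimension $3$. We reserve the words \emph{line} and \emph{plane} for pencils and nets in which \emph{every nonzero matrix has rank one}. A space is \emph{split} if it is spanned by matrices of rank one. A space that is not split has at most one split hyperplane.

The sum of two distinct matrices $u\xi\T$ and $v\eta\T$ of rank one has rank one if $u=v$ or $\xi=\eta$, and rank two otherwise. So every line lies in a plane, and up to symmetry every plane is
\[
X_u=\{u\xi\T:\xi\in\F^3\}\subseteq X,\qquad u\ne0 .
\]
The \emph{strip} belonging to $X_u$ is $Z^u=\{z\in Z:zu=0\}$. Put $W=\F^3$ and write $w\otimes\varphi$ for $w\varphi\T$, so that $Z^u=W\otimes u^\perp$. Let $\varphi_1,\varphi_2,\varphi_3$ be the nonzero vectors of $u^\perp$. The matrices in $Z^u$ have rank at most two, and those of rank one fill the three planes $W\otimes\varphi_k$. A \emph{block} is a space $W'\otimes u^\perp$ with $\dim W'=2$, that is, a copy of $\F^{2\times2}$. Finally, $\col E\subseteq W$ is the sum of the column spaces of the matrices in $E$.

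\subsection{Supports and weights}
Fix a decomposition. The \emph{support} of $x\in X$ is $\supp x=\{t:a_t(x)=1\}$. Supports in $Y$ and $Z$ are defined by the $b_t$ and the $c_t$, and the support of a subspace is the union of the supports of its elements. The \emph{weight} $\wt$ is the size of the support. Two matrices or subspaces are called \emph{disjoint} if their supports are disjoint. Clearly $\wt E\ge R(E)$, and in particular $\wt z\ge3\rk z$. A nonzero linear form equals $1$ on half of a space, so
\begin{equation}\label{eq:avg}
\sum_{z\in E}\wt z=2^{\dim E-1}\wt E .
\end{equation}
If $L_1,L_2,L_3$ are the lines of a plane $P$ through a nonzero matrix $x_0$, it follows that
\begin{equation}\label{eq:star}
2\wt P=\wt L_1+\wt L_2+\wt L_3-\wt x_0 .
\end{equation}

For a subspace or single matrix $H$ we write $X(H)$, $Y(H)$ and $Z(H)$ for the spaces of all matrices in $X$, $Y$ and $Z$ that are disjoint from $H$. For $H\subseteq Z$, \eqref{eq:dec} gives
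\[
X(H)\subseteq X_H:=\{x:Hx=0\},\qquad Y(H)\subseteq Y_H:=\{y:yH=0\}.
\]

\begin{lemma}\label{lem:key}
Let $H\subseteq E\subseteq Z$ be subspaces.
\begin{enumerate}
\item In every decomposition of $E$,
\[
\wt H\ge R(H)+\dim X_H/X(H)+\dim Y_H/Y(H).
\]
\item $R(E)\ge R(H)+3(\dim\col E-\dim\col H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Q=\supp H$. Choose $Q_1\subseteq Q$ indexing a basis of the span of the forms $a_t|_{X_H}$, $t\in Q$. Then $|Q_1|=\dim X_H/X(H)$, and the common kernel $X'\subseteq X$ of the $a_t$, $t\in Q_1$, satisfies $X'+X_H=X$.

Suppose that $y\in Y_H$ and $b_t(y)=0$ for all $t\in Q\setminus Q_1$. By \eqref{eq:prod}, $\sum_{t\in Q_1}b_t(y)c_t(z)a_t=0$ for all $z\in H$. These $a_t$ are independent and these $c_t$ are nonzero on $H$, so $y\in Y(H)$. Hence there is a set $Q_2\subseteq Q\setminus Q_1$ of size $\dim Y_H/Y(H)$ whose forms $b_t$ are independent on $Y_H$. Their common kernel $Y'$ satisfies $Y'+Y_H=Y$.

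The terms in $Q\setminus(Q_1\cup Q_2)$ compute $\tr(xyz)$ on $X'\times Y'\times H$. For $z\in H$ this form depends only on $x$ modulo $X_H$ and $y$ modulo $Y_H$. So there are at least $R(H)$ such terms.

(b) Take a decomposition of $E$ of length $R(E)$. The map $y\mapsto(b_t(y))_{t\notin Q}$ on $Y(H)$ has its kernel in $Y_E$, so $R(E)-\wt H\ge\dim Y(H)-\dim Y_E$. Add this to (a), and use $\dim Y_H=9-3\dim\col H$ and the same formula for $E$.
\end{proof}

\section{Lower bounds for restrictions}\label{sec:small}

\subsection{Split subspaces of a strip}
For $E\subseteq Z^u$ put $W_k=\{w:w\otimes\varphi_k\in E\}$. Then $\dim W_k\ge\dim E-3$. Since $\varphi_1+\varphi_2+\varphi_3=0$, any two of $W_1,W_2,W_3$ have the same intersection, which we call $W_0$.

A net in a block is the kernel of a linear form whose coefficient matrix has rank one or two. It is accordingly equivalent to the space of triangular or of symmetric $2\times2$ matrices. Both are split. Both contain two invertible matrices, which span a pencil that is not split. The symmetric net has exactly three matrices of rank one, and hence three split pencils.

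\begin{lemma}\label{lem:types}
A split space $E\subseteq Z^u$ of dimension $4$ that is not a block has one of three types.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $E$ contains a plane.
\item $E=L\oplus\langle z_1\rangle\oplus\langle z_2\rangle$ with a line $L$. It has five split hyperplanes, and each contains two of the three summands.
\item $E$ is the direct sum of two lines $\langle z_1,z_2\rangle$ and $\langle z_3,z_4\rangle$, and $z_5=z_1+z_2+z_3+z_4$ has rank one. A linear form on $E$ whose kernel is a split hyperplane is nonzero at exactly two of $z_1,\dots,z_5$.
\end{enumerate}
In types \textup{(I)} and \textup{(III)} we have $\dim W_0=1$.
\end{lemma}

\begin{proof}
The map $(w_k)\mapsto\sum w_k\otimes\varphi_k$ from $W_1\oplus W_2\oplus W_3$ to $E$ is onto, with kernel $\{(w,w,w):w\in W_0\}$. So $\sum_k\dim W_k=4+\dim W_0$, and $\dim W_0\le1$ because $E$ is not a block. Up to order, the dimensions of the $W_k$ are $(2,1,1)$ if $W_0=0$, and $(3,1,1)$ or $(2,2,1)$ otherwise. The case $(3,1,1)$ is (I). In the case $(2,1,1)$ the matrices of rank one are those of a line and two others, which gives (II).

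In the case $(2,2,1)$ let $W_0=\langle w\rangle$. Let $z_1,z_2$ be the nonzero elements of $W_1\otimes\varphi_1$ other than $w\otimes\varphi_1$, and choose $z_3,z_4$ likewise in $W_2\otimes\varphi_2$. Then $z_5=w\otimes\varphi_3$, and the matrices of rank one in $E$ are $z_1,\dots,z_5$, $z_1+z_2$ and $z_3+z_4$. A nonzero form is nonzero at two or four of the $z_k$, because their sum is $0$. If it vanishes only at $z_5$, the matrices of rank one in its kernel are $z_5$, $z_1+z_2$ and $z_3+z_4$. If it vanishes only at another $z_k$, say $z_1$, they are $z_1$ and $z_3+z_4$. In both cases they span only a pencil.
\end{proof}

\subsection{The bounds}

\begin{proposition}\label{prop:small}
Every subspace $E$ of a strip satisfies the bounds of Table~\ref{tab:small}.
\end{proposition}

\begin{table}[ht]
\caption{Lower bounds on $R(E)$ for $E\subseteq Z^u$.}\label{tab:small}
\centering
\begin{tabular}{@{}cl@{}}
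\toprule
$\dim E$ & lower bound\\
\midrule
$2$ & $9$ if $E$ is not split\\
$3$ & $9$; and $12$ if $E$ is not split\\
$4$ & $11$; $12$ if $E$ is not a block; and $13$ if $E$ is not split\\
$5$ & $14$\\
$6$ & $15$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
We begin with a special case. The products $yz$ with $z$ in a line $w\otimes u^\perp$ span a space of dimension $6$, so $R(w\otimes u^\perp)\ge6$ by \eqref{eq:prod}. Lemma~\ref{lem:key}(b) then gives
\begin{equation}\label{eq:twelve}
R(E)\ge12\qquad\text{if }\col E=W\text{ and }W_0\ne0 .
\end{equation}

(i) \emph{Pencils that are not split.} If all three nonzero matrices have rank two, \eqref{eq:avg} gives $\wt E\ge9$ in every decomposition. If $\col E=W$, apply Lemma~\ref{lem:key}(b) with $H=0$. Otherwise $E$ lies in a block and consists of $0$, two invertible matrices and one of rank one. Taking one invertible matrix to be the identity makes the matrix of rank one nilpotent. So we may assume $E=\langle e_{11}+e_{22},e_{12}\rangle$, where the $e_{ij}$ are matrix units. In terms of the rows $x_i$ of $x$ and the columns $y_k$ of $y$, the form is
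\[
\sigma(x_1y_1+x_2y_2)+\tau x_2y_1 .
\]
It is nondegenerate in $y_2$, so three of the $b_t$ are independent as forms in $y_2$. They vanish on a subspace $\{y_2=\Lambda y_1,\ y_3=0\}$. On this subspace the form is still nondegenerate in $(x_1,x_2)$, which requires six more terms.

(ii) \emph{Nets.} Either $\col E=W$, or $E$ lies in a block and contains a pencil that is not split. In both cases $R(E)\ge9$.

Now suppose that $E$ is not split and $R(E)\le11$. Then $\col E=W$, and $W_0=0$ by \eqref{eq:twelve}. Each of the seven blocks of $Z^u$ meets $E$ in dimension $1$ or $2$. A matrix of rank two lies in one block and a matrix of rank one in three. So the number $k$ of matrices of rank one in $E$ equals the number of blocks that meet $E$ in a pencil. These pencils are distinct because $W_0=0$. They are split, since otherwise (i) and Lemma~\ref{lem:key}(b) give $R(E)\ge12$. Hence $k\le1$, and as a split pencil has two matrices of rank one, $k=0$.

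In a decomposition of length $11$, \eqref{eq:avg} yields $z\in E$ of weight $6$. By Lemma~\ref{lem:key}(a), $z$ is disjoint from $Y_z=\{vw\T:v\in\F^3\}$, where $w\ne0$ and $w\T z=0$. The map $z'\mapsto w\T z'$ on $E$ has kernel $\langle z\rangle$, so it has rank $2$. The products of $Y_z$ with $E$ therefore span a space of dimension $6$, and $\wt Y_z\ge6$ by \eqref{eq:prod}. This accounts for $12$ terms, a contradiction.

(iii) \emph{A count.} Suppose that $E$ has a decomposition of length $n$, and that $R(H)\ge n-1$ whenever $H\subseteq E$ is a hyperplane, or has codimension $2$ and is not split. No such $H$ is annihilated by two of the $c_t$. So the $c_t$ are distinct nonzero forms on $E$, and any two have a split common kernel. Each hyperplane of $\ker c_s$ is annihilated by two nonzero forms other than $c_s$. Hence, for every $s$,
\begin{equation}\label{eq:count}
n\le1+2\cdot\#\{\text{split hyperplanes of }\ker c_s\}.
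\end{equation}

(iv) \emph{Dimension $4$.} For a block, (iii) applies with $n=10$. Only nine forms have a coefficient matrix of rank one, so some $\ker c_s$ is a symmetric net, and \eqref{eq:count} reads $10\le7$. Thus $R(E)\ge11$.

If $E$ is not a block, then $\col E=W$. Types (I) and (III) have $R(E)\ge12$ by \eqref{eq:twelve}, and type (II) by (ii), as it has a hyperplane that is not split. If $E$ is not split, it has at most one split hyperplane. The $c_t$ span $E^*$, so some $\ker c_t$ is a net that is not split, and $R(E)\ge1+12$.

(v) \emph{Dimensions $5$ and $6$.} Let $\dim E=5$. If $E$ contains a block, Lemma~\ref{lem:key}(b) gives $R(E)\ge11+3$. Otherwise $\dim W_0\le1$, which forces $\dim W_k=2$ for $k=1,2,3$ and $\dim W_0=1$. Apply (iii) with $n=13$, choosing $c_s$ nonzero on the line $W_0\otimes u^\perp$. Then $c_s$ is nonzero on at least two of the lines $W_k\otimes\varphi_k$. So $\ker c_s$ has type (II) or is not split, and \eqref{eq:count} gives $13\le11$. Thus $R(E)\ge14$. For $\dim E=6$, restricting to the kernel of a nonzero $c_t$ gives $R(E)\ge1+14$.
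\end{proof}

\section{The weights of matrices of rank one}\label{sec:weights}

\subsection{Three inequalities}
Fix a decomposition \eqref{eq:dec} of the whole tensor. Let $F\ne0$ be a subspace of $X_u$. Then $Z(F)$ lies in $\{z:zF=0\}=Z^u$. Similarly $Y(F)$ lies in $\{y:Fy=0\}$, which has dimension $9-3\dim F$ and is a plane if $F$ is a line. Modulo this space the form $\tr(xyz)$, $x\in F$, is nondegenerate in $y$, so $R(F)\ge3\dim F$. Lemma~\ref{lem:key}(a) gives
\begin{equation}\label{eq:F}
\wt F\ge15-\dim Y(F)-\dim Z(F).
\end{equation}
For $E\subseteq Z^u$ put $i(E)=\dim(X_u\cap X(E))$. Since $X_u\subseteq X_E$, the same lemma gives
\begin{equation}\label{eq:E}
\wt E\ge R(E)+3-i(E).
\end{equation}
If $E$ lies in a block $B$, then $Y_B$ is a plane. With $i'(E)=\dim(Y_B\cap Y(E))$ we get
\begin{equation}\label{eq:B}
\wt E\ge R(E)+(3-i(E))+(3-i'(E)).
\end{equation}

\subsection{Length \texorpdfstring{$21$}{21}}
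From here to the end of Section~\ref{sec:end} we assume $r=21$. Put $(\rho_4,\rho_5,\rho_6)=(12,14,15)$.

\begin{lemma}\label{lem:first}
\leavevmode
\begin{enumerate}
\item $\dim Z(X_u)\le3$, and every plane has weight at least $12$.
\item If $E\subseteq Z^u$ has dimension $j\ge4$, then $i(E)\le2$ and $\wt E\ge\rho_j+3-i(E)$.
\item A line $L\subseteq X_u$ either has $\dim Z(L)\le3$ and $\wt L\ge9$, or it has $\dim Z(L)=4$, $\dim Y(L)=3$ and $\wt L=8$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $j=\dim Z(X_u)$. By \eqref{eq:F}, $\wt X_u\ge15-j$, so $21\ge15-j+R(Z(X_u))$. For $j=4,5,6$ the right side is at least $22,24,24$.

(b) By (a), $i(E)\le2$, and also $i'(E)\le2$ if $E$ is a block. Use \eqref{eq:B} for a block and \eqref{eq:E} otherwise.

(c) Let $j=\dim Z(L)$. By \eqref{eq:F}, $\wt L\ge12-j$, with equality only if $\dim Y(L)=3$. For $j\ge4$, (b) gives $\wt L\le20-\rho_j$. The two bounds are incompatible for $j=5,6$ and coincide for $j=4$.
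\end{proof}

We call a line of weight $8$ \emph{short}. For $x\in X$ of rank one put
\[
\beta(x)=6-\dim Y(x),\qquad\gamma(x)=6-\dim Z(x).
\]
The transposition symmetry exchanges $\beta$ and $\gamma$, and \eqref{eq:F} says that
\begin{equation}\label{eq:x}
\wt x\ge3+\beta(x)+\gamma(x).
\end{equation}

\begin{lemma}\label{lem:gap}
Let $x\in X$ have rank one and let $m=\min(\beta(x),\gamma(x))$. If $m=0$, then $\wt x\le4$. If $m=1$, then $\wt x\le5$. If $m=2$, then $\wt x\le7$ or $x$ lies on a short line. In particular $\wt x\ne6$, and $\wt x\le5$ implies $\beta(x),\gamma(x)\le1$.
\end{lemma}

\begin{proof}
We may assume $x\in X_u$ and $m=\gamma(x)\le2$. Let $E=Z(x)$, so that $i(E)\in\{1,2\}$. If $i(E)=2$, then $x$ lies on a line disjoint from $E$. By Lemma~\ref{lem:first}(c) this line is short and $m=2$. If $i(E)=1$, Lemma~\ref{lem:first}(b) gives $\wt x\le19-\rho_{6-m}$. The last sentence follows with \eqref{eq:x}.
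\end{proof}

\section{Short lines}\label{sec:short}

\begin{proposition}\label{prop:short}
There is no short line and no plane of weight $12$.
\end{proposition}

The proof rests on the case of equality in \eqref{eq:F} for a plane. Let $O=\supp X_u$. For $t\in O$ define $p_t\ne0$ by $a_t(u\xi\T)=\xi\T p_t$, and call $O_p=\{t\in O:p_t=p\}$ the \emph{class} of $p$. The support $S_\xi$ of $u\xi\T$ is the union of the classes $O_p$ with $\xi\T p=1$. From \eqref{eq:dec} we get
\begin{equation}\label{eq:row}
yzu=\sum_{t\in O}b_t(y)c_t(z)\,p_t .
\end{equation}
Put $Z_p=\{z\in Z^u:O\cap\supp z\subseteq O_p\}$ and $\nu_p=\dim Z_p/Z(X_u)$. The next lemma holds for every length $r$.

\begin{lemma}\label{lem:equal}
Suppose that $\wt X_u=15-\dim Z(X_u)$.
\begin{enumerate}
\item $Z^u/Z(X_u)$ is the direct sum of the spaces $Z_p/Z(X_u)$.
\item The span $B_p$ of the forms $b_t$, $t\in O_p$, has dimension $|O_p|-\nu_p\le3$. If this dimension is $3$, every $y$ with column space $\langle p\rangle$ satisfies $O\cap\supp y\subseteq O_p$.
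\end{enumerate}
\end{lemma}

\begin{proof}
Consider the following subspaces of $\F^O$:
\[
D=\{(c_t(z))_{t\in O}:z\in Z^u\},\qquad K=\Bigl\{k:\sum_{t\in O}k_tb_t=0\Bigr\}.
\]
By \eqref{eq:row} the $b_t$, $t\in O$, span $Y^*$. So $\dim K=|O|-9=6-\dim Z(X_u)=\dim D$. For $d\in\F^O$ let $\xi*d$ agree with $d$ on $S_\xi$ and vanish elsewhere. By \eqref{eq:row}, $\xi*D\subseteq K$.

Take a basis $\xi_1,\xi_2,\xi_3$. For $0\le l\le 3$ let $D^l$ and $K^l$ consist of the vectors of $D$ and $K$ that vanish on $S_{\xi_1},\dots,S_{\xi_l}$, so that $D^3=K^3=0$. The map $d\mapsto\xi_{l+1}*d$ induces an injection $D^l/D^{l+1}\to K^l/K^{l+1}$. Since $\dim D=\dim K$, all three injections are onto.

For $l=0$ this gives $\xi_1*K=\xi_1*D\subseteq K$. Here $\xi_1\ne0$ is arbitrary, and each class is an intersection of sets $S_\xi$. Hence $K=\bigoplus_pK_p$, where $K_p$ consists of the vectors of $K$ supported on $O_p$. For $l=2$ and $\xi_1,\xi_2\in p^\perp$ it says that $K_p$ is also the space of vectors of $D$ supported on $O_p$. Thus $D=K$ and $\dim K_p=\nu_p$, which proves (a).

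It follows that $\dim B_p=|O_p|-\nu_p$ and $Y^*=\bigoplus_pB_p$. The matrices $y$ annihilated by all $B_q$ with $q\ne p$ form a space of dimension $\dim B_p$. By \eqref{eq:row} their columns lie in $\langle p\rangle$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
By (i) and (ii) below, either object would give a line whose nonzero matrices have weights $4,4,8$. Step (iii) excludes such a line.

(i) \emph{A plane of weight $12$ contains a line with weights $4,4,8$.} If $\wt X_u=12$, then $\dim Z(X_u)=3$ and Lemma~\ref{lem:equal} applies. For $\nu_p\ge1$, Lemma~\ref{lem:first}(b) gives
\[
\rho_{3+\nu_p}+1\le\wt Z_p\le9+|O_p|\le12+\nu_p .
\]
This forces $\nu_p=1$ and $|O_p|=4$. So $O$ consists of three classes of size $4$. Their vectors $p$ form a basis by \eqref{eq:row}, and two vectors $\xi$ of the dual basis give the line.

(ii) \emph{The plane disjoint from a short line has weight $12$.} By symmetry let the line be $L=w\otimes u^\perp\subseteq Z$. Lemma~\ref{lem:first}(c) then says that $L$ is disjoint from $X_u$ and that $\dim Y(L)=4$. So $\wt X_u\le13$. Suppose that equality holds. Then $O$ is the complement of $\supp L$, and $Z(X_u)=L$ because a net has weight at least $9$. Lemma~\ref{lem:equal} applies, with $\sum_p\nu_p=4$.

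Suppose first that some $\nu_p\ge2$. As $\dim B_p\le3$, some nonzero $y\in Y(L)$ is annihilated by $B_p$. It is disjoint from $Z_p$, so $yZ_p=0$ and $\col Z_p\ne W$. Hence $Z_p$ is a block, $\nu_p=2$, and $\wt Z_p\le8+|O_p|\le13$. By \eqref{eq:B} and Lemma~\ref{lem:first}(a), equality holds throughout and $i'(Z_p)=2$. So a line $L'=\{v\eta\T:v\in\xi^\perp\}\subseteq Y$ has its support in the eight terms of $O\setminus O_p$. By Lemma~\ref{lem:first}(c) its support is all of $O\setminus O_p$, and it is disjoint from every $x$ with $xL'=0$. Taking $x=u\xi\T$ we get $\supp x=O_p$. Then $\wt x=5$ and $\gamma(x)=\nu_p=2$, contrary to Lemma~\ref{lem:gap}.

So there are four vectors $p$ with $\nu_p=1$. For two of them, $Z_p+Z_q$ has dimension $4$ and $i(Z_p+Z_q)=1$. Lemma~\ref{lem:first}(b) gives $14\le8+|O_p|+|O_q|$. If one of the four classes had size at most $2$, their sizes would add up to at least $14$. So $O$ consists of three terms from each of them and one further term $s$. The three two-dimensional subspaces through $p_s$ divide the other six nonzero vectors into pairs. Whether or not $p_s$ is among our four vectors, one of these subspaces, say $\xi^\perp$, therefore contains exactly two of the four. Then $u\xi\T$ has weight $6$, contrary to Lemma~\ref{lem:gap}.

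(iii) \emph{No line has weights $4,4,8$.} Such a line $L$ is short. Place it as in (ii). Then $N=Z(X_u)$ is a net of weight $9$ that contains $L$. Let $l\in L$ have weight $8$. The set $N\setminus L$ consists of two pairs $\{z,z+l\}$, and the weights in each pair add up to $8+2$. So each pair contains a matrix of weight at most $5$, which must have rank one. These two matrices differ by an element of $L$ of weight $4$. They span a line of weight at most $(5+5+4)/2=7$, contrary to Lemma~\ref{lem:first}(c).
\end{proof}

We call a nonzero matrix \emph{light} if its weight is at most $5$. A light matrix has rank one.

\begin{corollary}\label{cor:gap}
\leavevmode
\begin{enumerate}
\item $\dim Z(X_u)\le2$. Every line $L\subseteq X_u$ has $\dim Z(L)\le3$ and $\wt L\ge10$.
\item No matrix of rank one has weight $6$ or $8$, and Table~\ref{tab:weights} holds.
\item Distinct nonzero $x,x'\in X_u$ satisfy $\gamma(x)+\gamma(x')\ge3$. In particular a line or plane contains at most one light matrix.
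\item If $x\in X_u$ has weight $7$, then $\supp Z(x)$ is the complement of $\supp x$.
\end{enumerate}
\end{corollary}

\begin{table}[ht]
\caption{The numbers $\beta$ and $\gamma$ for a matrix $x$ of rank one at $r=21$.}\label{tab:weights}
\centering
\begin{tabular}{@{}lcccccc@{}}
\toprule
$\wt x$ & $3$ & $4$ & $5$ & $7$ & $9$ & $10$\\
\midrule
$\min(\beta,\gamma)$ & $0$ & $0$ & $1$ & $2$ & $3$ & $3$\\
$\max(\beta,\gamma)$ & $0$ & $\le1$ & $1$ & $2$ & $3$ & $\le4$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
Planes now have weight at least $13$, which leaves no room for a net in $Z(X_u)$. A line $L$ of weight $9$ would be disjoint from a plane $Y(L)$ by \eqref{eq:F}, and there is no room for that either. With Lemma~\ref{lem:first}(c) this proves (a). Part (b) combines \eqref{eq:x} with Lemma~\ref{lem:gap}. Part (c) holds because $Z(x)\cap Z(x')=Z(\langle x,x'\rangle)$ has dimension at most $3$. In (d), $\dim Z(x)=4$ and $i(Z(x))=1$, so $\wt Z(x)\ge14$.
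\end{proof}

\section{Parity and weight seven}\label{sec:parity}

\subsection{The even line of a plane}
Modulo $2$ the weight of $x$ is the linear form $\sum_ta_t(x)$. So every plane contains a line on which all weights are even. On this line each nonzero weight is $4$ or at least $10$, and $4$ occurs at most once.

\begin{lemma}\label{lem:fifteen}
Every plane has weight at least $15$.
\end{lemma}

\begin{proof}
Suppose that $\wt X_u\le14$, and let $L_1\subseteq X_u$ be a line with even weights. By \eqref{eq:avg} it contains a matrix $x_0$ of weight $4$, and $\wt L_1\ge12$. Let $L_2,L_3$ be the other lines of $X_u$ through $x_0$. By \eqref{eq:star}, $28\ge2\wt X_u\ge12+10+10-4$, so equality holds. Thus $L_1$ has weights $4,10,10$, and by Corollary~\ref{cor:gap} both $L_2$ and $L_3$ have weights $4,7,9$.

Let $x\in L_2$ and $x'\in L_3$ have weight $7$. Each shares exactly $(4+7-9)/2=1$ term with $x_0$. Let $t$ be the term shared by $x$ and $x_0$. The spaces $Z(x_0)$ and $Z(x)$ have dimensions at least $5$ and $4$, and they meet in dimension at most $3$. So they span $Z^u$, and $c_t$ vanishes on $Z^u$. By Corollary~\ref{cor:gap}(d), $t\in\supp x'$. Hence $x+x'$ is disjoint from $x_0$, and $\wt(x+x'+x_0)=\wt(x+x')+4$. But these two matrices lie on $L_1$ and both have weight $10$.
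\end{proof}

\begin{lemma}\label{lem:four}
If $Z$ contains a matrix of weight $4$, then it contains none of weight $3$ and at most two of weight $4$.
\end{lemma}

\begin{proof}
Let $z,z'\in Z$ be distinct matrices of rank one with $X(z)=X_z$ and $X(z')=X_{z'}$. Choose $u\ne0$ with $zu=z'u=0$. The pencil $\langle z,z'\rangle$ is disjoint from $X_u$, so its weight is at most $6$. It is therefore not a line, and $\wt(z+z')\ge6$. By \eqref{eq:avg}, $\wt z=\wt z'=3$. The same holds with $Y$ in place of $X$. By Table~\ref{tab:weights}, a matrix $z$ of weight $4$ satisfies at least one of $X(z)=X_z$ and $Y(z)=Y_z$, and a matrix of weight $3$ satisfies both. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:lines}
A line $L\subseteq X_u$ with $\dim Z(L)=3$ has weight $10$. Consequently no line contains two matrices of weights $\{3,7\}$, $\{3,9\}$ or $\{5,7\}$, and no line has weights $4,9,9$.
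\end{lemma}

\begin{proof}
Suppose that $\wt L\ge11$ and let $N=Z(L)$. Then $\wt N\le10$, and $i(N)=2$ by Corollary~\ref{cor:gap}(a). By \eqref{eq:E}, $\wt N=10$ and $R(N)=9$, so $N$ is split. It does not lie in a block, since then $i'(N)\le2$ and \eqref{eq:B} would give $\wt N\ge11$.

The weights in $N$ add up to $40$. If $N$ contained a line, the weights on that line would add up to at least $20$. Among the other four matrices at most one would be light, since two light ones would span a line. The total would be at least $20+3+3\cdot6=41$. So $N$ contains no line.

It follows that $N$ has a basis $z_k=w_k\otimes\varphi_k$, $k=1,2,3$, with independent $w_k$, and that its other four nonzero matrices have rank two. A pencil $H\subseteq N$ that contains at most one $z_k$ is not split. So $R(H)\ge9$, then $i(H)\le2$ by Lemma~\ref{lem:fifteen}, and $\wt H\ge10$ by \eqref{eq:E}. For $t\in\supp N$ the kernel of $c_t$ on $N$ has weight at most $9$, and hence contains two of the $z_k$. The $z_k$ are thus pairwise disjoint, and their weights are $3,3,4$. This contradicts Lemma~\ref{lem:four}.

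The pair $\{3,7\}$ is excluded by Corollary~\ref{cor:gap}(c). For $\{3,9\}$ and $\{5,7\}$ the values of $\gamma$ add up to $3$. So $\dim Z(L)=3$, the line has weight $10$, and its third weight is $8$, which is impossible. Finally let $L$ have weights $4,9,9$, with $\wt x_0=4$. Since $\gamma(x_0)\le1$, there is $t\in\supp x_0$ with $Z(x_0)=Z^u\cap\ker c_t$. One matrix $x\in L$ of weight $9$ has $t$ in its support. Then $Z(L)=Z(x)$ has dimension $3$, although $\wt L=11$.
\end{proof}

\subsection{Weight seven}

\begin{proposition}\label{prop:seven}
No matrix of rank one has weight $7$.
\end{proposition}

\begin{proof}
Let $x\in X_u$ have weight $7$. Then $E=Z(x)$ has dimension $4$ and weight $14$. It is disjoint from no line, so $i(E)=1$. By \eqref{eq:B} it is not a block, and by \eqref{eq:E} it has $R(E)\le12$ and is split.

Let $H$ be a hyperplane of $E$ that is not split. Then $\wt H\ge12$, so $H$ too is disjoint from no line, and \eqref{eq:E} gives $\wt H\ge14$. Hence for every $t\in\supp E$ the kernel of $c_t$ on $E$ is split.

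We go through Lemma~\ref{lem:types}. Type (I) contradicts Lemma~\ref{lem:fifteen}. In type (II) the three summands are pairwise disjoint, so $\wt E\ge10+3+3$, which is too large. In type (III) each term of $\supp E$ lies in the supports of exactly two of $z_1,\dots,z_5$. With $s=\wt z_1+\wt z_2$ and $s'=\wt z_3+\wt z_4$ this gives
\[
s+s'+\wt z_5=28 .
\]
By Corollary~\ref{cor:gap} and Lemma~\ref{lem:lines}, two weights on a line with sum at most $13$ are $\{4,7\}$, $\{4,9\}$ or $\{3,10\}$. Since $s+s'\le25$, we may assume that $s=11$ and $\wt z_1=4$. By Lemma~\ref{lem:four} no matrix of $Z$ has weight $3$, so $\wt z_5\ge4$ and $s'\le13$. If $s'=11$, then $\wt z_5=6$, which is impossible. If $s'=13$, then $z_1$, $z_5$ and one of $z_3,z_4$ have weight $4$, contrary to Lemma~\ref{lem:four}.
\end{proof}

\begin{corollary}\label{cor:sixteen}
Lines have weight at least $12$ and planes at least $16$. A matrix $z\in Z^u$ of rank two has $i(z),i'(z)\le2$ and
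\[
\wt z\ge12-i(z)-i'(z)\ge8 .
\]
\end{corollary}

\begin{proof}
A matrix of rank one that is not light now has weight at least $9$. By Lemma~\ref{lem:lines} the weights on a line add up to at least $23$. For a plane $P$ with a light matrix, \eqref{eq:star} gives $2\wt P\ge36-5$. For any other plane, $4\wt P\ge63$. A matrix of rank two has weight at least $6$ and so is disjoint from no plane. It lies in a block, and \eqref{eq:B} applies.
\end{proof}

\section{The contradiction at \texorpdfstring{$r=21$}{r=21}}\label{sec:end}

\begin{lemma}\label{lem:nine}
No matrix of rank one has weight $9$ or $10$.
\end{lemma}

\begin{proof}
Otherwise Table~\ref{tab:weights} gives, up to symmetry, a net $N\subseteq Z^u$ of weight at most $12$. By Lemma~\ref{lem:lines} and Corollary~\ref{cor:sixteen}, $i(N)\le1$. So $R(N)\le10$ by \eqref{eq:E}, and $N$ is split. Its weights add up to at most $48$. If it contained a line, the count in the proof of Lemma~\ref{lem:lines} would now give at least $24+3+3\cdot8=51$.

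So if $z_1,z_2,z_3$ is a basis of matrices of rank one, the three nonzero elements of the pencil $H=\langle z_1+z_2,z_1+z_3\rangle$ have rank two. By \eqref{eq:avg} they all have weight $8$, and $\wt H=12$. By Corollary~\ref{cor:sixteen} each of them is disjoint from a line of $X_u$. The three lines are distinct, since no line is disjoint from $H$. Every term of $\supp H$ lies in the supports of two elements of $H$, so its form $a_t$ vanishes on two of the lines and hence on $X_u$. Thus $\wt X_u\le9$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there is a decomposition of length $21$. We have shown that every matrix of rank one is light or has weight at least $11$, and that a plane contains at most one light matrix. By \eqref{eq:avg}, every line has weight at least $13$, and at least $14$ unless it contains a matrix of weight $3$ or $4$. By \eqref{eq:star} and \eqref{eq:avg}, every plane has weight at least $18$, and at least $19$ unless it contains such a matrix.

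(i) \emph{Weights $3$ and $4$.} Let $x$ have one of these weights. By symmetry $x\in X_u$ and $\gamma(x)=0$, so each of the three planes in $Z^u$ has weight at most $21-\wt x$. Hence weight $4$ does not occur in any of $X,Y,Z$. If $\wt x=3$, each of the three planes contains a matrix of weight $3$. The sum of two of these has weight at most $6$. It cannot have rank two by Corollary~\ref{cor:sixteen}, nor rank one by Corollary~\ref{cor:gap}(c). So weight $3$ does not occur either.

All lines now have weight at least $14$. A matrix of rank two has weight at least $8$, so it is disjoint from no line. By Corollary~\ref{cor:sixteen} its weight is at least $10$.

(ii) \emph{Weight $5$.} If $x\in X_u$ has weight $5$, then $Z(x)$ has dimension $5$ and weight at most $16$. It contains at most three light matrices, one in each plane of $Z^u$. So \eqref{eq:avg} gives $3\cdot5+28\cdot10\le16\cdot16$, which is false.

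(iii) \emph{Weights $11$ and $12$.} By \eqref{eq:avg}, a plane contains a nonzero $x$ of weight at most $4\cdot21/7=12$, and we know that $\wt x\ge11$. By \eqref{eq:x} and symmetry we may assume $\gamma(x)\le4$, so that $Z(x)$ contains a pencil. Its three nonzero matrices have weight at least $10$, so the pencil has weight at least $15$. It is disjoint from $x$, and $11+15>21$.
\end{proof}

\section{Remarks}\label{sec:remarks}

At $r=22$ the three bounds in Lemma~\ref{lem:gap} rise by one. The weights $6$ and $8$ then become cases of equality instead of being impossible, and the parity argument cannot start. We have not been able to exclude these cases by hand.

Proposition~\ref{prop:small}, the inequalities \eqref{eq:F}--\eqref{eq:B} and Lemma~\ref{lem:equal} hold at every length. As an example, \cite[Lemma~9.1]{Tom26} uses the table of \cite{RR26} to show that at length $22$ at most $11$ of the $a_t$ vanish on a given plane. These tools lower the number to $10$.

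\begin{proposition}
In a decomposition of length $22$, every plane has weight at least $12$.
\end{proposition}

\begin{proof}
Suppose that $\wt X_u\le11$. Then $B=Z(X_u)$ has dimension $j\ge4$, and $22\ge15-j+R(B)$. So $B$ is a block and $\wt B=\wt X_u=11$. Lemma~\ref{lem:equal} applies with $\sum_p\nu_p=2$. By \eqref{eq:B}, the plane $Y_B=\{vw\T:v\in\F^3\}$ has its support in $O$.

If some $\nu_p=2$, then $Z_p=Z^u$. The products of $Y_B$ with $Z^u$ span a space of dimension $6$, but by \eqref{eq:prod} they involve only the at most five terms of $O_p$. So $\nu_p=\nu_q=1$ for two vectors $p\ne q$. By \eqref{eq:E}, $15\le\wt Z_q\le11+|O_q|$, so $\dim B_q=3$. By Lemma~\ref{lem:equal}(b) the matrix $qw\T\in Y_B$ is disjoint from $Z_p$. Hence $w\T Z_p=0$, that is, $Z_p\subseteq B$, contrary to $\nu_p=1$.
\end{proof}

\section*{Use of AI tools}
The arguments and the text of this paper were produced by an AI system.

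\begin{thebibliography}{Wan26b}

\bibitem[BD78]{BD78} R.~W. Brockett and D.~Dobkin, \emph{On the optimal evaluation of a set of bilinear forms}, Linear Algebra Appl. \textbf{19} (1978), 207--235.

\bibitem[Bla03]{Bla03} M.~Bl\"aser, \emph{On the complexity of the multiplication of matrices of small formats}, J. Complexity \textbf{19} (2003), 43--60.

\bibitem[DAm26]{DAm26} D'Ambrosio, preprint (2026) determining the rank of $\langle2,3,4\rangle$ over $\F$, cited here through \cite{Wan26b,Tom26}.

\bibitem[HK71]{HK71} J.~E. Hopcroft and L.~R. Kerr, \emph{On minimizing the number of multiplications necessary for matrix multiplication}, SIAM J. Appl. Math. \textbf{20} (1971), 30--36.

\bibitem[Lad76]{Lad76} J.~D. Laderman, \emph{A noncommutative algorithm for multiplying $3\times3$ matrices using $23$ multiplications}, Bull. Amer. Math. Soc. \textbf{82} (1976), 126--128.

\bibitem[MZ15]{MZ15} D.~Mirandola and G.~Z\'emor, \emph{Critical pairs for the product Singleton bound}, arXiv:1501.06419.

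\bibitem[Pan66]{Pan66} V.~Ya. Pan, \emph{Methods of computing values of polynomials}, Russian Math. Surveys \textbf{21} (1966), 105--136.

\bibitem[RR26]{RR26} I.~Rudich and L.-M. Rousseau, \emph{Lower bound of $22$ for $3\times3$ matrix multiplication over the integers}, arXiv:2610.01639.

\bibitem[Shp02]{Shp02} A.~Shpilka, \emph{Lower bounds for matrix product}, arXiv:cs/0201001.

\bibitem[Tom26]{Tom26} T.~S. Tomar, \emph{The rank of $3\times3$ matrix multiplication over $\F$ is $23$}, arXiv:2610.11823.

\bibitem[Wan26a]{Wan26a} C.~Wang, \emph{Automated lower bounds for bilinear complexity over finite fields}, arXiv:2603.07280.

\bibitem[Wan26b]{Wan26b} C.~Wang, \emph{A lower bound of $21$ for $3\times3$ matrix multiplication over $\F$}, arXiv:2609.06725.

\bibitem[Yan26]{Yan26} S.~Yang et al., \emph{A structural proof of the lower bound $21$ for $3\times3$ matrix multiplication over $\F$}, arXiv:2609.18722.

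\end{thebibliography}

\end{document}
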